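\documentclass[envcountsame]{llncs}

\usepackage{amsmath,amssymb,enumerate}
\usepackage{tikz}

\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\CPS}{\mathsf{CPS}}
\newcommand{\Var}{\mathcal{V}\m{ar}}
\newcommand{\FPos}{\mathcal{P}\m{os}_{\mathcal{F}}}
\newcommand{\seq}[2][n]{{#2_1},\dots,{#2_{#1}}}
\newcommand{\from}{\leftarrow}
\newcommand{\pto}{\rightrightarrows}
\newcommand{\pfrom}{\leftleftarrows}
\newcommand{\cto}{\to_{\CPS}}

\begin{document}
\pagestyle{plain}

\title{Relative Termination without \\ Decreasing Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In this paper we give an elementary proof of a theorem of Hirokawa and
Middeldorp: for left-linear term rewrite systems, joinability of critical
pairs and relative termination of critical pair steps together imply
confluence. The proof consists of one lemma on parallel steps and an
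induction in the style of Newman's Lemma. It uses no labeling and assumes
no earlier confluence result.
\end{abstract}

\section{Introduction}

The subject of this paper is a confluence criterion for term rewrite
systems that need not terminate. Hirokawa and Middeldorp~\cite{HM09}
proved that a left-linear system with joinable critical pairs is
confluent, provided no rewrite sequence contains infinitely many instances
of the steps that make up its critical peaks. Their theorem covers Rosen's
theorem on orthogonal systems~\cite{R73} as well as the left-linear case
of the criterion of Knuth and Bendix~\cite{KB70}.

All earlier proofs that we are aware of rely on van Oostrom's
\emph{decreasing diagrams} theorem~\cite{vO94,vO08}. The original
one~\cite{HM09} extends that theorem with a quasi-order and applies it to
complete developments, both inside an induction and at its end. The
journal version~\cite{HM11} contains the shortest proof we know. It first
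shows that a peak of development steps either closes as a diamond or
begins with two critical pair steps. It then labels each step by a
predecessor of its source and invokes the conversion version of decreasing
diagrams. Zankl, Felgenhauer, and Middeldorp~\cite{ZFM15} and Shintani and
Hirokawa~\cite{SH24} apply decreasing diagrams to parallel steps and obtain
forms of the criterion in which \emph{parallel} critical pairs are required
to be joinable.

We show that decreasing diagrams, developments, and parallel critical
pairs can all be dispensed with. The idea is to prove confluence one term
at a time. By well-founded induction, every critical pair step that can be
reached from the given term ends in a confluent term. We now follow the
textbook proof for orthogonal systems and push a parallel step along a
rewrite sequence. At the first nontrivial overlap we stop. Its two
results are joinable and confluent, and this closes the entire remaining
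diagram. The steps used to join a critical pair are never inspected, so
there is no need to label or measure them.

The ingredients have well-known origins. The two alternatives in
Lemma~\ref{peak} go back to \cite{HM09,HM11}, and \cite{SH24} has a
counterpart for parallel critical pairs. The non-overlapping case is the
Parallel Moves Lemma~\cite[Lemma~6.4.4]{BN98}. Pushing one step along a
sequence is the method of the Strip Lemma~\cite{B84}, and the diagram we
use at an overlap is the one in Huet's proof~\cite{H80} of Newman's
Lemma~\cite{N42}. Our contribution is the observation that these pieces
suffice when the inductions are nested as above.

Section~\ref{parallel steps} fixes the definitions and
Section~\ref{induction} contains the complete proof. It is compared with
the earlier ones in Section~\ref{comparison}, and
Section~\ref{conclusion} ends the paper with a question.

\section{Parallel Steps}
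\label{parallel steps}

Our notation is standard~\cite{BN98}. A term rewrite system (TRS) $\RR$ is
a possibly infinite set of rules $l \to r$ in which $l$ is not a variable
and $\Var(r) \subseteq \Var(l)$. It is \emph{left-linear} if no variable
occurs twice in a left-hand side. We abbreviate $\to_\RR$ to $\to$. If
$s \to^* t$ then $t$ is a \emph{reduct} of $s$. Two terms are
\emph{joinable}, written $t \downarrow u$, if they have a common reduct. A
\emph{term} is called \emph{confluent} if any two of its reducts are
joinable. So $\RR$ is confluent if and only if every term is.

Let $l' \to r'$ and $l \to r$ be variable-disjoint variants of rules in
$\RR$, let $p$ belong to the set $\FPos(l)$ of non-variable positions of
$l$, and let $\mu$ be a most general unifier of $l'$ and $l|_p$. Unless
$p = \epsilon$ and the two rules are variants of each other, we call
\[
l\mu[r'\mu]_p \from l\mu \to r\mu
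\]
a \emph{critical peak}. Its endpoints form a \emph{critical pair}. The TRS
$\CPS(\RR)$ of \emph{critical pair steps} has the two rules
$l\mu \to l\mu[r'\mu]_p$ and $l\mu \to r\mu$ for every critical peak. Its
rewrite relation is denoted by $\cto$. Termination of $\CPS(\RR)/\RR$ means
that the relation $\to^* \cdot \cto \cdot \to^*$ admits no infinite
sequence.

\begin{definition}
There is a \emph{parallel step} $s \pto t$ if $t$ results from $s$ by
contracting redexes at a (possibly empty) set $P$ of pairwise parallel
positions. If $P = \{ \epsilon \}$ we speak of a \emph{root step}.
\end{definition}

Three properties are immediate from the definition.
\begin{enumerate}[(P1)]
\item
The relation $\pto$ is reflexive and
${\to} \subseteq {\pto} \subseteq {\to^*}$.
\item
If $s \pto t$ contracts a redex at $p$ and $t'$ results from $s$ by this
contraction alone, then $s \to t' \pto t$.
\item
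If $s_i \pto t_i$ for all $1 \leqslant i \leqslant n$ then
$f(\seq{s}) \pto f(\seq{t})$. Apart from root steps, all parallel steps
from $f(\seq{s})$ have this form.
\end{enumerate}

\section{Confluence via Well-Founded Induction}
\label{induction}

All reasoning about the structure of terms is confined to the following
lemma.

\begin{lemma}
\label{peak}
Let $\RR$ be a left-linear TRS with joinable critical pairs. Every peak
$t \pfrom s \pto u$ satisfies at least one of the following:
\begin{enumerate}[(a)]
\item
$t \pto v \pfrom u$ for some term $v$,
\item
$s \cto t' \to^* t$ and $s \cto u' \to^* u$ for some terms $t'$ and $u'$
with $t' \downarrow u'$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use structural induction on $s$. There are two cases.
\begin{enumerate}
\item
Suppose one of the steps is a root step. By symmetry we may assume
$s = l\sigma$ and $u = r\sigma$ for a rule $l \to r$ in $\RR$. Let $P$ be
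the set of positions contracted in $s \pto t$.
\begin{itemize}
\item
Suppose $P \cap \FPos(l) = \varnothing$. By left-linearity every
$x \in \Var(l)$ occurs at exactly one position $q_x$ of $l$. Define
$x\tau = t|_{q_x}$. Each position in $P$ lies at or below some $q_x$, so
$t = l\tau$ and $x\sigma \pto x\tau$ for all $x \in \Var(l)$. Repeated use
of (P3) gives $u = r\sigma \pto r\tau$. Since $t \to r\tau$, we obtain (a)
with $v = r\tau$.
\item
Suppose $p \in P \cap \FPos(l)$. By (P2) we have $s \to t' \pto t$, where
the first step applies a rule $l' \to r'$ at $p$. If $t' = u$ then (a)
holds with $v = t$. So assume $t' \neq u$. This excludes that
$p = \epsilon$ and the two rules are variants. Rename $l' \to r'$ apart
from $l \to r$ and define $\sigma$ on $\Var(l')$ such that
$l'\sigma = s|_p = l|_p\sigma$. Then $\sigma$ is an instance of a most
general unifier of $l'$ and $l|_p$, and hence $t' \from s \to u$ is an
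instance of a critical peak. As rewriting is closed under substitutions,
$s \cto t'$, $s \cto u$, and $t' \downarrow u$. We obtain (b) with
$u' = u$.
\end{itemize}
\item
Suppose neither step is a root step. If $s$ is a variable then
$t = s = u$ and (a) holds. Otherwise $s = f(\seq{s})$, $t = f(\seq{t})$,
and $u = f(\seq{u})$ with $t_i \pfrom s_i \pto u_i$ for all $i$, by (P3).
The induction hypothesis applies to these $n$ peaks. If all of them
satisfy (a), with terms $v_i$, then (a) holds with $v = f(\seq{v})$. If
the $i$-th peak satisfies (b), with terms $t_i'$ and $u_i'$, then (b) holds
with $t' = s[t_i']_i$ and $u' = s[u_i']_i$, because rewriting is closed
under contexts and $s_j \to^* t_j$ and $s_j \to^* u_j$ for all $j \neq i$.
\qed
\end{enumerate}
\end{proof}

We can now prove the main theorem of \cite{HM09}.

\begin{theorem}
\label{main}
Let $\RR$ be a left-linear TRS with joinable critical pairs. If
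$\CPS(\RR)/\RR$ is terminating then $\RR$ is confluent.
\end{theorem}
\begin{proof}
Write $a > b$ if $a \to^* \cdot \cto b$. This relation is well-founded by
assumption. We show by induction on $>$ that every term $a$ is confluent.
So suppose that all terms $b$ with $a > b$ are confluent. We claim that,
for all terms $s$, $t$, and $w$,
\begin{equation}
\text{if $a \to^* s$ and $t \pfrom s \to^n w$ then $t \downarrow w$.}
\tag{$*$}
\end{equation}
The claim is proved by induction on $n$. If $n = 0$ then $w = s \to^* t$.
Otherwise $s \to u \to^{n-1} w$ for some term $u$, and we apply
Lemma~\ref{peak} to $t \pfrom s \pto u$.
\begin{itemize}
\item
In case (a) we have $t \pto v \pfrom u \to^{n-1} w$. Since $a \to^* u$,
the claim for $n - 1$ yields $v \downarrow w$. Hence $t \downarrow w$.
\item
In case (b) we have $a > t'$ and $a > u'$, so $t'$ and $u'$ are confluent.
Let $v$ be a common reduct of $t'$ and $u'$. Both $t$ and $v$ are reducts
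of $t'$, so they have a common reduct $v'$. Both $v'$ and $w$ are reducts
of $u'$, so $v' \downarrow w$. Hence $t \downarrow w$:
\[
\begin{tikzpicture}[xscale=1.3,yscale=1.2]
\node (s)  at (0,2) {$s$};
\node (u1) at (2,2) {$u'$};
\node (u)  at (3.5,2) {$u$};
\node (w)  at (5,2) {$w$};
\node (t1) at (0,1) {$t'$};
\node (v)  at (2,1) {$v$};
\node (t)  at (0,0) {$t$};
\node (v1) at (2,0) {$v'$};
\node (e)  at (5,0) {$\cdot$};
\draw[->] (s) -- node[above] {$\scriptstyle \CPS$} (u1);
\draw[->] (s) -- node[left]  {$\scriptstyle \CPS$} (t1);
\draw[->>] (u1) -- (u);
\draw[->>] (u)  -- (w);
\draw[->>] (t1) -- (t);
\draw[->>] (t1) -- (v);
\draw[->>] (u1) -- (v);
\draw[->>,dashed] (t)  -- (v1);
\draw[->>,dashed] (v)  -- (v1);
\draw[->>,dashed] (v1) -- (e);
\draw[->>,dashed] (w)  -- (e);
\node at (1,1.5) {\footnotesize $t' \downarrow u'$};
\node at (1,0.5) {\footnotesize $t'$ confluent};
\node at (3.5,1) {\footnotesize $u'$ confluent};
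\end{tikzpicture}
\]
\end{itemize}
This proves $(*)$. Now let $a \to^* w$ and
$a = s_0 \to s_1 \to \cdots \to s_m$. Clearly $s_0 \downarrow w$. If
$i < m$ and $w'$ is a common reduct of $s_i$ and $w$, then $(*)$ applied to
$s_{i+1} \pfrom s_i \to^* w'$ gives $s_{i+1} \downarrow w'$ and thus
$s_{i+1} \downarrow w$. It follows that $s_m \downarrow w$, so $a$ is
confluent.
\qed
\end{proof}

Case (b) uses the confluence of both $t'$ and $u'$. An example from
\cite{HM09} illustrates that one of the two is not enough.

\begin{example}
The TRS with the rules
\begin{xalignat*}{4}
\m{f}(\m{a}) &\to \m{c} &
\m{f}(\m{b}) &\to \m{d} &
\m{a} &\to \m{b} &
\m{b} &\to \m{a}
\end{xalignat*}
has the critical peak $\m{f}(\m{b}) \from \m{f}(\m{a}) \to \m{c}$. The
endpoints $t' = \m{f}(\m{b})$ and $u' = \m{c}$ are joinable and $u'$ is
confluent. Yet the reduct $\m{d}$ of $t'$ cannot be joined with $u'$.
Theorem~\ref{main} does not apply, owing to the cycle
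$\m{f}(\m{a}) \cto \m{f}(\m{b}) \cto \m{f}(\m{a})$.
\end{example}

It is remarked in \cite{HM09} that trivial critical pairs may be ignored.
Our proof covers this refinement as it stands, and it needs termination
only for the term under consideration. Let $\CPS^-(\RR)$ consist of the
steps of those critical peaks whose endpoints are different.

\begin{corollary}
Let $\RR$ be a left-linear TRS with joinable critical pairs. A term is
confluent if no infinite sequence of the relation
$\to^* \cdot \to_{\CPS^-(\RR)}$ starts from it. In particular, $\RR$ is
confluent if $\CPS^-(\RR)/\RR$ is terminating.
\end{corollary}
\begin{proof}
The proof of Lemma~\ref{peak} uses a critical peak only when it has an
instance with endpoints $t' \neq u$. Hence the lemma holds with
$\CPS^-(\RR)$ in place of $\CPS(\RR)$. In the proof of Theorem~\ref{main}
take ${>} = {\to^* \cdot \to_{\CPS^-(\RR)}}$ and let $a$ range over the
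terms that start no infinite $>$-sequence. This set is closed under $>$,
and $>$ is well-founded on it.
\qed
\end{proof}

\section{Comparison}
\label{comparison}

Like the proofs in \cite{HM11,ZFM15,SH24}, ours has an abstract part and a
syntactic part. Both are reduced.

The main saving is in the abstract part. The earlier proofs choose a
labeling, check that local peaks are decreasing, and then call on the
decreasing diagrams theorem, whose proof in \cite{vO94} requires a multiset
measure on sequences of labels and a lemma on pasting diagrams. All of
this is replaced by the proof of $(*)$. Only one well-founded relation on
terms is involved there, and the hypothesis supplies it directly. Unlike
in \cite{HM09}, it need not be combined with the subterm relation.

In the syntactic part, developments~\cite{HM09,HM11} contract nested
redexes. Splitting off one overlapping redex then needs an argument, and
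the root case needs the induction hypothesis for the terms in the
substitution. For parallel steps the splitting is property (P2), and the
root case of Lemma~\ref{peak} does not use the induction hypothesis.
Parallel critical pairs~\cite{ZFM15,SH24} account for all redexes that
overlap a left-hand side simultaneously. We pick any one of them and
absorb the others into the sequence $t' \to^* t$, so ordinary critical
pairs suffice. Finally, joinability is carried along in alternative (b),
which makes an appeal to the Critical Pair Lemma unnecessary.

\section{Conclusion}
\label{conclusion}

We derived the confluence criterion of Hirokawa and Middeldorp from the
definitions, using nothing beyond the existence of most general unifiers.
In the absence of critical pairs, case (b) disappears and what remains is
the usual proof that orthogonal systems are confluent. The general theorem
additionally costs one diagram, taken from the proof of Newman's Lemma.

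The results of \cite{ZFM15,SH24} go beyond Theorem~\ref{main}, and we have
not reproved them. It would be interesting to know whether the
compositional criterion of \cite{SH24}, in which some critical peaks are
closed by a confluent subsystem, has an equally direct proof.

\begin{thebibliography}{99}

\bibitem{BN98}
F.~Baader and T.~Nipkow.
\emph{Term Rewriting and All That}.
Cambridge University Press, 1998.

\bibitem{B84}
H.P.~Barendregt.
\emph{The Lambda Calculus: Its Syntax and Semantics}.
North-Holland, revised edition, 1984.

\bibitem{HM09}
N.~Hirokawa and A.~Middeldorp.
Decreasing diagrams and relative termination.
arXiv:0910.2853, 2009.

\bibitem{HM11}
N.~Hirokawa and A.~Middeldorp.
Decreasing diagrams and relative termination.
\emph{Journal of Automated Reasoning}, 47(4):481--501, 2011.

\bibitem{H80}
G.~Huet.
Confluent reductions: Abstract properties and applications to term
rewriting systems.
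\emph{Journal of the ACM}, 27(4):797--821, 1980.

\bibitem{KB70}
D.E.~Knuth and P.B.~Bendix.
Simple word problems in universal algebras.
In \emph{Computational Problems in Abstract Algebra}, pages 263--297.
Pergamon Press, 1970.

\bibitem{N42}
M.H.A.~Newman.
On theories with a combinatorial definition of ``equivalence''.
\emph{Annals of Mathematics}, 43(2):223--243, 1942.

\bibitem{vO94}
V.~van Oostrom.
Confluence by decreasing diagrams.
\emph{Theoretical Computer Science}, 126(2):259--280, 1994.

\bibitem{vO08}
V.~van Oostrom.
Confluence by decreasing diagrams, converted.
In \emph{Proc.\ 19th RTA}, volume 5117 of \emph{LNCS}, pages 306--320,
2008.

\bibitem{R73}
B.K.~Rosen.
Tree-manipulating systems and Church--Rosser theorems.
\emph{Journal of the ACM}, 20(1):160--187, 1973.

\bibitem{SH24}
K.~Shintani and N.~Hirokawa.
Compositional confluence criteria.
\emph{Logical Methods in Computer Science}, 20(1):6:1--6:28, 2024.

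\bibitem{ZFM15}
H.~Zankl, B.~Felgenhauer, and A.~Middeldorp.
Labelings for decreasing diagrams.
\emph{Journal of Automated Reasoning}, 54(2):101--133, 2015.

\end{thebibliography}

\end{document}
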